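# A SHORT PROOF OF THE TRANSLATION THEOREM FOR DIVISIBLE LATTICE ORDERED ABELIAN GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Tressl proved that first order formulas about a constructible $\ell$-group of continuous functions translate into formulas about its lattice of cozero sets, uniformly, recursively and without raising the quantifier complexity. We give a short self-contained proof, in which the witness for an existential quantifier is the mean of two explicit envelopes.

## Contents

1. Introduction
2. $\ell$-groups with splitting
3. Passing from formulas to cozero sets
4. Applications

References

## 1. Introduction

We reprove the main theorem of [Tressl2016] (numbered 3.8 there and 3.5 here), including its bound on the height of terms and its assertion about quantifier complexity. The theorem reduces the first order properties of a tuple of functions to lattice properties of finitely many cozero sets. The new proof is simpler in the following respects.

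(1) The central task is to find a function $g$ for which the sets $\{f_i<g\}$ and $\{g<f_i\}$ are prescribed. In [Tressl2016, 2.3, 2.4] the space is cut into $2^n$ open pieces and a closed remainder, the boundaries of the pieces are analysed, and functions built on their closures are glued. We write down one formula,
$$g=\tfrac12\Big(\bigvee_i(f_i-b_i)+\bigwedge_j(f_j+a_j)\Big),$$
and check it pointwise. See 2.3.

(2) Of the four axioms of a constructible $\ell$-group only Tietze extension is used, and only once, in 2.2(i). No topology occurs in the rest of the proof.

(3) A quantifier is translated by one substitution and three lattice conditions, see 3.3. We need no normal form for formulas, no sign condition on all terms of bounded height, and no axioms linking such a sign condition to the group operations.

Tressl's proof develops an argument of Amstislavskiy. The reduction also goes back to work of Shen and Weispfenning [SheWei1987], whose theorem covers divisible $\ell$-groups with *patching*; see [Tressl2022, Section 6] and the statement in [Stokes2026, 5.10, 5.11]. Our hypothesis is patching in another form, so the added generality is theirs. I have not seen the 1987 texts, and I rely on memory for the proof in [Tressl2022], so the detailed comparison above is with [Tressl2016] only. As I recall it, the Shen–Weispfenning proof already isolates the quantified variable and compares lower and upper bounds in pairs, as Fourier–Motzkin elimination does. I claim no originality for that plan. What is offered here is its execution in 2.3, where the slack functions $a_j,b_i$ turn all the local conditions, weak and strict, into a single family of global inequalities. The two envelopes are modelled on those used to extend Lipschitz functions, cf. [McShane1934].

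## 2. $\ell$-groups with splitting

**2.1. Definition.** Let $X$ be a set and let $M$ be a divisible totally ordered abelian group. An **$\ell$-group of functions** is a $\mathbb Q$-subspace $C$ of $M^X$ that is closed under pointwise maximum $\vee$ and pointwise minimum $\wedge$.

(a) The **cozero sets** of $C$ are the sets $\{f\neq0\}$ with $f\in C$, and their complements are the **zero sets**.[^1] We write $L_C$ for the set of cozero sets. It is a lattice under union and intersection, as one sees from $|f|\vee|g|$ and $|f|\wedge|g|$, and its least element is $\emptyset$. It contains $\{f<g\}$, the cozero set of $(g-f)\vee0$, for all $f,g\in C$.

(b) We say that $C$ has **splitting** if the following holds for all $U,V\in L_C$. Every $f\in C$ vanishing outside $U\cup V$ is a sum $a+b$ with $a,b\in C$, where $a$ vanishes outside $U$ and $b$ vanishes outside $V$.[^2]

(c) Suppose $X$ is a Hausdorff space and the functions in $C$ are continuous for the order topology of $M$. A set is **constructible** if it is a Boolean combination of zero sets. A function is **constructible** if its domain is a finite union of constructible sets, on each of which it agrees with a member of $C$. A **constructible $\ell$-group** is defined in [Tressl2016, 2.1] by four axioms (C1)–(C4). The only one that we need is

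(C3) Every continuous constructible function on a closed constructible set is the restriction of a member of $C$.

**2.2. *Examples.***

(i) Constructible $\ell$-groups have splitting. Let $f\in C$ vanish outside $U\cup V$. Consider the function that is $0$ on $X\setminus U$ and $f$ on $X\setminus V$. The two prescriptions agree on the overlap and both sets are zero sets, hence closed. So this function is continuous and constructible, with closed constructible domain. By (C3) it extends to some $a\in C$, and we take $b=f-a$.

(ii) For every topological space $X$, the $\ell$-group of continuous functions $X\longrightarrow\mathbb R$ has splitting, and so does its subgroup of bounded functions. If $U=\{\alpha\ne0\}$, $V=\{\beta\neq0\}$ and $f$ vanishes outside $U\cup V$, let $a=f|\alpha|/(|\alpha|+|\beta|)$ on $U\cup V$ and $a=0$ elsewhere. Since $|a|\le|f|$, the function $a$ is continuous, and it is bounded if $f$ is. Take $b=f-a$.

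If $X$ is a point, one finds an element between finitely many lower and upper bounds by averaging the largest lower bound and the smallest upper bound. For general $X$ the function $f_i$ has to be a lower bound only outside some cozero set $V_i$. We therefore push it down on $V_i$ until it can serve as a lower bound everywhere. Upper bounds are pushed up in the same way, and then we average.

**2.3. Proposition.** *Let $C$ be an $\ell$-group of functions with splitting, let $f_1,\dots,f_n\in C$ and let $U_1,\dots,U_n,V_1,\dots,V_n\in L_C$. There is some $g\in C$ with*
$$U_i=\{f_i<g\}\quad\text{and}\quad V_i=\{g<f_i\}\qquad\text{for all } i$$
*if and only if the following hold for all $i,j$:*

(S1) $U_i\cap V_i=\emptyset$.

(S2) $\{f_j<f_i\}\subseteq U_j\cup V_i$.

(S3) $U_i\cup V_j\subseteq\{f_i<f_j\}\cup U_j\cup V_i$.

*Proof.* Suppose $g$ exists. Then (S1) is clear. Outside $U_j\cup V_i$ we have $f_i\le g\le f_j$, which gives (S2). At a point of $U_i\cup V_j$ one of these two inequalities is strict, which gives (S3).

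Conversely, assume (S1)–(S3). We may assume $n\geq1$. By (S2) and splitting we can write
$$(f_i-f_j)\vee0=a_{ij}+b_{ij},$$
where $a_{ij}\in C$ vanishes outside $U_j$ and $b_{ij}\in C$ vanishes outside $V_i$. Choose $\alpha_j,\beta_i\in C$ with cozero sets $U_j$ and $V_i$, respectively, and put
$$a_j=|\alpha_j|+\sum_i|a_{ij}|,\qquad b_i=|\beta_i|+\sum_j|b_{ij}|.$$
Then $a_j$ vanishes outside $U_j$, $b_i$ vanishes outside $V_i$, and
$$a_j+b_i\ \ge\ \big((f_i-f_j)\vee0\big)+|\alpha_j|+|\beta_i|.$$
The right hand side is at least $f_i-f_j$, and it is strictly larger on $\{f_i<f_j\}\cup U_j\cup V_i$. Hence by (S3), for all $i,j$,
$$(*)\qquad f_i-b_i\le f_j+a_j\ \text{ on }X,\ \text{ with strict inequality on }U_i\cup V_j.$$
Define
$$F=\bigvee_i(f_i-b_i),\qquad G=\bigwedge_j(f_j+a_j),\qquad g=\tfrac12(F+G)\in C.$$
By $(*)$ we have $F\le g\le G$. Now fix $i$.

- Outside $U_i$ we have $a_i=0$, so $g\le G\le f_i$.
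- On $U_i$ we have $b_i=0$ by (S1). So there $f_i\le F$, and $f_i<G$ by the strict part of $(*)$. Thus $f_i<g$.

This shows $U_i=\{f_i<g\}$. Symmetrically, outside $V_j$ we have $f_j\le F\le g$, while on $V_j$ we have $a_j=0$, hence $G\le f_j$ and $F<f_j$. So $V_j=\{g<f_j\}$. □

**2.4. *Remark.*** The hypothesis of 2.3 cannot be weakened, because the conclusion implies splitting. By considering positive and negative parts it suffices to split a function $f\geq0$ that vanishes outside $U\cup V$. The data
$$f_1=0,\quad f_2=f,\quad U_1=U\cap\{0<f\},\quad V_2=V\cap\{0<f\},\quad U_2=V_1=\emptyset$$
satisfy (S1)–(S3). The resulting $g$ vanishes outside $U$, and $f-g$ vanishes outside $V$.

## 3. Passing from formulas to cozero sets

A **term** is a linear form in finitely many variables with coefficients in $\mathbb Q$. The **height** of a fraction $k/m$ in lowest terms is $\max\{|k|,|m|\}$. The height of a term is the largest height of its coefficients, and the term $0$ has height $1$. For a tuple $\bar x$ of variables, $\mathrm{Ht}_{\bar x}(d)$ denotes the finite set of terms in $\bar x$ of height at most $d$.

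3.1. Our aim is to express each formula $\varphi(\bar f)$ as a lattice property of the sets $\{s(\bar f)<t(\bar f)\}$, where $s,t$ are terms. Only a quantifier $\exists y$ needs attention. An inequality $s<t$ in which $y$ does not cancel can be solved for $y$. So a value $g$ of $y$ enters the lattice formula only through finitely many sets $\{r_i(\bar f)<g\}$ and $\{g<r_i(\bar f)\}$. By 2.3 we know exactly which tuples of sets arise in this way, and we quantify over these tuples instead of over $g$.

3.2. *Convention.* The language $\mathscr L^+$ consists of $+,-,0,\le$ and a symbol for multiplication by each rational number. Its terms are identified with linear forms. We read $s\doteq t$ as $s\le t\ \&\ t\le s$, and we build formulas with $\&$, $\neg$ and $\exists$. As in [Tressl2016, 3.3(c)], the number $D_\varphi$ is obtained by starting with the largest height of a term in $\varphi$ and applying $d\mapsto(2d)^4$ once for each quantifier of $\varphi$.

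The language $\mathscr L^{lat}$ is $\{\le,\bot,\wedge,\vee\}$.[^3] It has a variable $v_{s,t}$ for each pair of distinct terms $s,t$, and infinitely many auxiliary variables. Only auxiliary variables will be quantified. The symbol $v_{s,s}$ stands for the constant $\bot$.

For an $\bar x$-tuple $\bar f$ from $C$, let $\Lambda(\bar f)$ be the assignment
$$v_{s,t}\longmapsto\{s(\bar f)<t(\bar f)\}\qquad(s,t\text{ terms in }\bar x).$$
This agrees with our reading of $v_{s,s}$. Its restriction to $s,t\in\mathrm{Ht}_{\bar x}(d)$ is denoted by $\Lambda_{d,\bar x}(\bar f)$.

**3.3. Definition.** We attach an $\mathscr L^{lat}$-formula $\varphi_\Lambda$ to each $\mathscr L^+$-formula $\varphi$ by recursion.

(I) $(s\le t)_\Lambda$ is $v_{t,s}\doteq\bot$.

(II) $(\psi\ \&\ \chi)_\Lambda$ is $\psi_\Lambda\ \&\ \chi_\Lambda$, and $(\neg\psi)_\Lambda$ is $\neg(\psi_\Lambda)$.

(III) Let $\varphi$ be $\exists y\,\psi$. For each variable $v_{s,t}$ occurring in $\psi_\Lambda$ write $s=py+s_0$ and $t=qy+t_0$, where $s_0,t_0$ do not involve $y$. If $p\neq q$, put $r=(t_0-s_0)/(p-q)$. Let $r_1,\dots,r_n$ list the terms $r$ obtained in this way, and take new auxiliary variables $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$. Let $\psi^*$ be the result of the following simultaneous substitution in $\psi_\Lambda$:
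$$v_{s,t}\longmapsto\begin{cases}v_{s_0,t_0}&\text{if }p=q,\\ \xi_i&\text{if }p<q\text{ and }r=r_i,\\ \eta_i&\text{if }p>q\text{ and }r=r_i.\end{cases}$$
Let $\sigma$ be the conjunction, over all $i,j\le n$, of the formulas
$$\xi_i\wedge\eta_i\doteq\bot,\qquad v_{r_j,r_i}\le\xi_j\vee\eta_i,\qquad \xi_i\vee\eta_j\le v_{r_i,r_j}\vee\xi_j\vee\eta_i,$$
which transcribe (S1)–(S3). Then $\varphi_\Lambda$ is
$$\exists\bar\xi\,\exists\bar\eta\ (\sigma\ \&\ \psi^*).$$
For $n=0$ this means $\psi^*$.

If we list the $r_i$ in order of appearance and always take the first available auxiliary variables, then $\varphi\mapsto\varphi_\Lambda$ is a recursive map. It does not depend on $C$. It is not literally the map of [Tressl2016, 3.6], but the next two statements show that it has all the properties asserted there.

**3.4. Lemma.** *If the free variables of $\varphi$ are among $\bar x$, then each free variable of $\varphi_\Lambda$ is of the form $v_{s,t}$ with $s,t\in\mathrm{Ht}_{\bar x}(D_\varphi)$. If $\varphi$ is a sentence, then so is $\varphi_\Lambda$.*

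*Proof.* We use induction. Case (I) is clear, and (II) holds because $D_\varphi$ does not decrease when we pass to a larger formula. In (III) the terms $s_0,t_0,r_i$ involve only free variables of $\psi$ other than $y$. Let $d=D_\psi$. A difference of two rationals of height at most $d$ has height at most $2d^2$. So a quotient of two such differences has height at most $4d^4\le(2d)^4=D_\varphi$. This bounds the height of each $r_i$, while $s_0,t_0$ have height at most $d$.

Finally, the only term in no variables is $0$, and $v_{0,0}$ is the constant $\bot$. □

**3.5. Theorem.** *Let $C$ be an $\ell$-group of functions with splitting, for instance a constructible $\ell$-group. Let $\varphi$ be an $\mathscr L^+$-formula with free variables among $\bar x$ and put $d=D_\varphi$. Then every $\bar x$-tuple $\bar f$ from $C$ satisfies*
$$C\models\varphi(\bar f)\iff L_C\models\varphi_\Lambda(\Lambda_{d,\bar x}(\bar f)).$$
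*Moreover, the translation takes $\exists_k$-formulas to $\exists_k$-formulas and $\forall_k$-formulas to $\forall_k$-formulas, up to the usual prenex operations.*

*Proof.* By 3.4 we may use $\Lambda(\bar f)$ in place of $\Lambda_{d,\bar x}(\bar f)$. We proceed by induction on $\varphi$. Case (I) says that $s(\bar f)\le t(\bar f)$ holds just if $\{t(\bar f)<s(\bar f)\}$ is empty, and case (II) is immediate.

Let $\varphi$ be $\exists y\,\psi$, with the notation of (III). Neither side depends on the value of $y$, so we may assume that $y$ is not among $\bar x$. For $g\in C$ put
$$U_i(g)=\{r_i(\bar f)<g\},\qquad V_i(g)=\{g<r_i(\bar f)\}.$$
In $M$, the inequality $s<t$ is equivalent to $(p-q)y<t_0-s_0$. This means $s_0<t_0$ if $p=q$, it means $r<y$ if $p<q$, and it means $y<r$ if $p>q$. So if $\xi_i,\eta_i$ are given the values $U_i(g),V_i(g)$, then the symbol substituted for $v_{s,t}$ has the value $\{s(\bar f,g)<t(\bar f,g)\}$. Together with the induction hypothesis this yields
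$$C\models\psi(\bar f,g)\iff L_C\models\psi_\Lambda(\Lambda(\bar f,g))\iff L_C\models\psi^*\big(\Lambda(\bar f),\bar U(g),\bar V(g)\big).$$
Now apply 2.3 to the functions $r_1(\bar f),\dots,r_n(\bar f)$. As $g$ runs through $C$, the tuple $(\bar U(g),\bar V(g))$ runs through exactly the solutions of $\sigma(\Lambda(\bar f),\bar\xi,\bar\eta)$ in $L_C$. Hence $C\models\exists y\,\psi(\bar f,y)$ if and only if $L_C\models\varphi_\Lambda(\Lambda(\bar f))$.

For the last assertion, quantifier free formulas have quantifier free translations, and the translation commutes with negation. Step (III) replaces one existential quantifier by a block of existential quantifiers and adds only the quantifier free conjunct $\sigma$. So no alternation is created. □

**3.6. Corollary.** *If $C$ has splitting and the theory of $L_C$ is decidable, then the theory of $C$ is decidable. Two $\ell$-groups with splitting are elementarily equivalent whenever their lattices of cozero sets are.*

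*Proof.* Apply 3.5 to sentences, and recall that the translation is recursive and independent of the group. □

**3.7. Corollary.** *Let $C,C'$ be $\ell$-groups of functions with splitting and let $\iota:C\longrightarrow C'$ be $\mathbb Q$-linear. Suppose there is an elementary map $\kappa:L_C\longrightarrow L_{C'}$ with $\kappa(\{f<g\})=\{\iota f<\iota g\}$ for all $f,g\in C$. Then $\iota$ is elementary.*

*Proof.* The map $\kappa$ carries $\Lambda(\bar f)$ to $\Lambda(\iota\bar f)$, so 3.5 applies. □

**3.8. *Remark.*** The same induction handles two-sorted formulas, in which one may also quantify over $L_C$ and use the expressions $\{s<t\}$ as lattice terms. In atomic lattice formulas one writes $v_{s,t}$ for $\{s<t\}$, and lattice quantifiers are left in place. This eliminates the group quantifiers, which is the form that the Shen–Weispfenning theorem takes.

## 4. Applications

Corollaries 3.6 and 3.7 contain [Tressl2016, 3.9, 3.10], so the applications in Section 4 of that paper can be deduced as they are there. We illustrate each corollary once, without claiming the statements as new.

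**4.1. Application I**

The $\ell$-group $C$ of all continuous real functions on $\mathbb R$ has a decidable theory.

*Proof.* By 2.2(ii), $C$ has splitting, and $L_C$ consists of all open subsets of $\mathbb R$. The first order theory of the lattice of closed subsets of $\mathbb R$ is decidable by [Rabin1969, Theorem 2.9]. Complementation is an anti-isomorphism from that lattice onto $L_C$, so 3.6 applies. □

**4.2. Application II**

For every topological space $X$, the bounded continuous functions $X\longrightarrow\mathbb R$ form an elementary substructure of the $\ell$-group of all continuous functions $X\longrightarrow\mathbb R$.

*Proof.* Both groups have splitting by 2.2(ii). They have the same cozero sets, because $f$ and $|f|\wedge1$ vanish at the same points. Apply 3.7 to the inclusion, with $\kappa$ the identity. □

[^1]: Braces around a condition on functions denote the set of points of $X$ at which it holds.

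[^2]: Patching says that if $f,g\in C$ agree on the intersection of two zero sets $A,B$, then some $h\in C$ equals $f$ on $A$ and $g$ on $B$. Patching $0$ with $f$ gives splitting. Conversely, split $f-g=a+b$ with $a|_A=0$ and $b|_B=0$, and take $h=f-a$.

[^3]: The operations $\wedge,\vee$ are definable from $\le$, so every $\mathscr L^{lat}$-formula can be rewritten in the language of posets. When counting quantifiers we treat them as function symbols. The same is done in [Tressl2016, 3.3], where the formula $\delta$, which contains them, counts as quantifier free.
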